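\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Key}{Key}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{Key relations preserved by a Taylor function on an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhuk proved that if an essential key relation on a finite set is preserved by a weak near-unanimity function, then around each key tuple it is a disjunction of one linear equation modulo a prime and several equations in one variable. We prove this for arbitrary sets and arbitrary Taylor functions. The linear equation is then over a prime field, which may be $\Q$. For idempotent varieties the Taylor condition cannot be weakened. We also refute Zhuk's conjecture that the key blocks of a finite core with full pattern have prime order: in every arity greater than 2, every finite field occurs.
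\end{abstract}

\maketitle

\section{Introduction}

Every relation preserved by an algebra is an intersection of relations that cannot be decomposed any further. Kearnes and Szendrei \cite{KS} studied these critical relations and described the rectangular ones in congruence modular varieties. Zhuk \cite{Z} observed that critical relations have a purely combinatorial property, and called the relations with this property \emph{key relations}. His main theorem concerns a key relation on a finite set preserved by a weak near-unanimity function (WNU). It says that each key tuple lies in a box on which the relation has the form
\[
(x_1+\dots+x_r=0 \bmod p)\vee(x_{r+1}=b_{r+1})\vee\dots\vee(x_n=b_n).
\]

Linear equations hidden in critical relations later became a part of Zhuk's proof of the CSP dichotomy \cite{Zcsp}. Willard \cite{W1,W2} connected that part of the proof with centralizers and similarity, and David and Zhuk \cite{DZ} studied multi-sorted relational clones on two elements. As far as we know, the theorem itself has not been strengthened. Its proof depends on finiteness through cores, iteration of unary maps, and Rosenberg's classification of maximal clones.

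We show that finiteness is not needed and that the WNU can be replaced by any Taylor function. The only new box is the one over $\Q$, and it does occur. On infinite sets a Taylor function need not generate a WNU, as $x-y+z$ on $\Z$ shows. We make no assumption such as local finiteness, congruence modularity, or a weak difference term. Conversely, the conclusion fails in every idempotent variety without a Taylor term.

We also settle the conjecture stated in \cite{Z}. There it is proved that a key block of a finite core with full pattern is a linear equation over a finite field, and conjectured that this field is always prime. We show that it can be any finite field.

Our main tool is Ol\v s\'ak's theorem \cite{O} that every Taylor function generates a certain 6-ary function. Several ideas come from \cite{Z}, and we point them out where they are used. In place of cores we use minimal images of finite boxes, in the spirit of the minimal sets of \cite{HM}. Lemma~\ref{absorb} is an absorption argument in the sense of \cite{BK}. Extracting commutativity from Taylor identities, as in Lemma~\ref{charts}, goes back to \cite{T,KS2}.

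Section 2 recalls the definitions, and Section 3 states the results. Sections 4 and 5 contain notation and elementary lemmas. In Section 6 we determine the pattern, and in Section 7 we find the prime field. Section 8 completes the proof of the main theorem. The counterexample is in Section 9. Statements of \cite{Z} are numbered as in the arXiv version.

\section{Key relations}

In this section we recall the notions of \cite{Z}. The set $A$ may be infinite.

\subsection{Main definitions}

A tuple $\Psi=(\psi_1,\dots,\psi_n)$ of maps $A\to A$ acts on $A^n$ coordinatewise. We call it an \emph{endomorphism} of $\rho\subseteq A^n$ if $\Psi(\rho)\subseteq\rho$. A tuple $\beta\notin\rho$ is a \emph{key tuple} if every $\alpha\in A^n\setminus\rho$ is sent to $\beta$ by some endomorphism. A relation that has a key tuple is a \emph{key relation}, and it is \emph{essential} if it has no dummy variables. By $\Key(\rho)$ we denote the union of $\rho$ and the set of its key tuples.

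Key relations determine all the relations of an algebra $\mathbf A$. Indeed, by Zorn's lemma every subuniverse of $\mathbf A^n$ is an intersection of subuniverses $\rho$, each maximal among those omitting some tuple $\beta$. For such $\rho$ and any $\alpha\notin\rho$ we have $\beta=g(\alpha,\gamma_1,\dots,\gamma_m)$ for a term $g$ and some $\gamma_k\in\rho$. Hence $\beta$ is a key tuple (cf.\ \cite[Lemma 2.4]{Z}).

A function $f\colon A^m\to A$ is a \emph{Taylor function} if $f(x,\dots,x)=x$ and for every $k\le m$ it satisfies an identity $f(z_1,\dots,z_m)=f(z_1',\dots,z_m')$ in the variables $x,y$ with $z_k=x$ and $z'_k=y$. Every WNU is a Taylor function.

\begin{thm}[{\cite[Theorem 1.1]{O}}]\label{olsak}
The clone generated by a Taylor function on any set contains an idempotent function $t$ such that
\[
t(x,y,y,y,x,x)=t(y,x,y,x,y,x)=t(y,y,x,x,x,y).
\]
\end{thm}

\subsection{Pattern}

A \emph{square in directions $i\ne j$} is a set of four tuples that agree outside the coordinates $i,j$ and have the entries $(b,c)$, $(b,c')$, $(b',c)$, $(b',c')$ there. We write $i\sim j$ if no such square has exactly three tuples in $\rho$, and we put $i\sim i$. The relation $\sim$ is the \emph{pattern} of $\rho$. It is \emph{full} if all coordinates are related, and \emph{trivial} if no two distinct coordinates are.

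\section{Main results}

This section collects the statements. The proofs follow in Sections 6--9.

\subsection{Key relations preserved by a Taylor function}

\begin{thm}\label{pattern}
Suppose $\rho$ is an essential key relation on an arbitrary set, preserved by a Taylor function. Then $\sim$ is an equivalence relation, and all its classes except possibly one are singletons.
\end{thm}

A \emph{box} is a product $B_1\times\dots\times B_n$ of nonempty subsets of $A$. The \emph{prime fields} are $\Q$ and the fields $\Z_p$.

\begin{thm}\label{main}
Suppose $\rho$ is an essential key relation on an arbitrary set, preserved by a Taylor function, with pattern $\{\{1,\dots,r\},\{r+1\},\dots,\{n\}\}$, where $r\ge1$. Then there is a prime field $F$, equal to $\Z_2$ if $r\le2$, with the following property. For every key tuple $(a_1,\dots,a_n)$ and every finite $D\subseteq F$ there exist a box $B=B_1\times\dots\times B_n$ containing this tuple, with $B_i=\{a_i,b_i\}$ and $b_i\neq a_i$ for $i>r$, and bijections $\phi_i\colon B_i\to F$ for $i\le r$, such that
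\begin{enumerate}
\item $\rho\cap B$ is defined by
\[
(\phi_1(x_1)+\dots+\phi_r(x_r)=0)\vee(x_{r+1}=b_{r+1})\vee\dots\vee(x_n=b_n);
\]
\item every $(x_1,\dots,x_n)\in B\setminus\rho$ with $\phi_1(x_1),\dots,\phi_r(x_r)\in D$ is a key tuple.
\end{enumerate}
\end{thm}

If $F$ is finite we take $D=F$, and then all tuples of $B\setminus\rho$ are key tuples. Thus for finite $A$ we recover \cite[Theorems 3.1 and 3.2]{Z}. For $F=\Q$ statement (1) holds on the whole infinite box, but we do not know whether (2) can be achieved with $D=\Q$.

The field $\Q$ cannot be omitted. The relation $x_1+x_2+x_3=0$ on $\Q$ is a key relation preserved by $(x+y)/2$. It contains no box over $\Z_p$, since such a box would give a nonzero additive map $\Z_p\to\Q$.

For $r\le2$ the existence of the box is also sufficient for being a key relation. This is \cite[Lemmas 3.3 and 3.7]{Z}, where the endomorphisms are written down explicitly and finiteness is not used. So in these two cases we have a complete characterization on every set. For $r\ge3$ the condition is only necessary, as it is in \cite{Z}.

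The next corollary shows that the hypothesis of our theorems is the weakest possible.

\begin{cor}\label{converse}
An idempotent variety has a Taylor term if and only if the conclusions of Theorems~\ref{pattern} and~\ref{main} hold for every essential key relation preserved by an algebra of the variety.
\end{cor}

\subsection{Key blocks of a core}

Two tuples are \emph{adjacent} if they differ in exactly one coordinate. A \emph{key block} is a connected component of $\Key(\rho)$ that contains a key tuple. Let $A$ be finite. Among the endomorphisms $\Psi$ that satisfy $\Psi\circ\Psi=\Psi$ and fix some key tuple, those with minimal image $\Psi(A^n)$ are called \emph{restricting}. For such $\Psi$ the relation $\Psi(\rho)$ is a \emph{core}.

Consider a core of arity $n\ge3$ with full pattern that is preserved by a WNU. By \cite[Theorem 7.18]{Z}, each of its key blocks is a box on which the core is a linear equation over a finite field, with all sides in bijection with that field. Conjecture 7.20 of \cite{Z} asserts that the field can be taken to be $\Z_p$. The next theorem refutes this in every arity.

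\begin{thm}\label{cores}
Suppose $p$ is a prime, $d\ge2$, and $n\ge3$. Then there is a core of arity $n$ on a finite set that has full pattern, is preserved by a WNU, and has a key block $A_1\times\dots\times A_n$ with $|A_1|=\dots=|A_n|=p^d$.
\end{thm}

\section{Definitions and notations}

In Sections 4--8, $\rho\subseteq A^n$ is an essential key relation preserved by a function $t$ as in Theorem~\ref{olsak}. Put
\[
S_1=\{1,5,6\},\qquad S_2=\{2,4,6\},\qquad S_3=\{3,4,5\}.
\]
Let $q(x,y)$ be the value of $t$ with $x$ at the positions in $S_s$ and $y$ at the others. It does not depend on $s$. Each of the six positions belongs to some $S_s$ and is missing from some $S_{s'}$.

We write $\alpha(i)$ for the $i$-th entry of $\alpha$, and $\alpha[i\to c]$ for the result of replacing it by $c$. In a list of arguments, $\gamma^k$ stands for $k$ copies of $\gamma$. By $f*g$ we denote the function $f(g(\dots),\dots,g(\dots))$ with all variables distinct. If $g$ preserves $\rho$ and we fix all but one of its arguments at tuples of $\rho$, we obtain an endomorphism.

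A box $X\not\subseteq\rho$ is \emph{tight} if every endomorphism that sends some tuple of $X\setminus\rho$ into $\rho$ sends all of $X$ into $\rho$. A \emph{key box} is a tight box contained in $\Key(\rho)$. For example, a single key tuple forms a key box, and so does any subbox of a key box that is not contained in $\rho$.

\section{Auxiliary statements}

The first lemma repeats \cite[Lemmas 2.7, 5.1, 5.4, 5.6]{Z}.

\begin{lem}\label{basic}
Suppose $\beta$ is a key tuple. Then
\begin{enumerate}
\item for every $i$ there is $b$ with $\beta[i\to b]\in\rho$;
\item if $i\not\sim j$, then $\beta$ lies in a square in directions $i,j$ whose other three tuples are in $\rho$;
\item all endomorphisms, and all functions preserving $\rho$, preserve $\Key(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $\alpha\notin\rho$ and $c$ with $\alpha[i\to c]\in\rho$, and send $\alpha$ to $\beta$. For (2), do the same with a square that witnesses $i\not\sim j$. For (3), note that $\Key(\rho)$ is the set of images of $\beta$ under endomorphisms. If $g$ preserves $\rho$ and $\Psi_1,\dots,\Psi_m$ are endomorphisms, then so is $x\mapsto g(\Psi_1(x),\dots,\Psi_m(x))$.
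\end{proof}

Consequently, if $X$ is a tight box (a key box) and $\Psi$ is an endomorphism with $\Psi(X)\not\subseteq\rho$, then $\Psi(X)$ is a tight box (a key box). Moreover, $\Psi(\alpha)\in\rho\Leftrightarrow\alpha\in\rho$ for $\alpha\in X$.

\begin{lem}\label{keybox}
Suppose $X\not\subseteq\rho$ is a finite box. Then $\Psi(X)$ is a key box for some endomorphism $\Psi$.
\end{lem}

\begin{proof}
Choose $\Psi$ so that the set $M=\{\alpha\in X\mid\Psi(\alpha)\notin\rho\}$ is minimal nonempty. Then $\Psi(X)$ is tight. If $\Psi(\alpha)$ is not a key tuple for some $\alpha\in M$, compose $\Psi$ with an endomorphism that sends it to one. The set $M$ does not change, and key tuples remain key tuples by Lemma~\ref{basic}(3). After finitely many steps we are done.
\end{proof}

The next argument appears in the proof of \cite[Lemma 7.10]{Z}.

\begin{lem}\label{path}
Suppose $i\sim j$, $i\neq j$, $\alpha\notin\rho$, and the tuples $\gamma_1=\alpha[i\to b]$ and $\gamma_2=\alpha[j\to c]$ are in $\rho$. Suppose $g$ is an idempotent $m$-ary function preserving $\rho$. Then $g(\gamma_1^{k-1},\alpha,\gamma_2^{m-k})\notin\rho$ for some $k$. In particular, $q(\alpha,\gamma_2)\notin\rho$ or $q(\gamma_1,\alpha)\notin\rho$.
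\end{lem}

\begin{proof}
Fix the coordinates other than $i,j$ as in $\alpha$. Then $\rho$ becomes a bipartite graph, and since $i\sim j$, its components are complete bipartite graphs. The tuples $\delta_k=g(\gamma_1^k,\gamma_2^{m-k})$ are edges. The tuple $g(\gamma_1^{k-1},\alpha,\gamma_2^{m-k})$ shares one end with $\delta_{k-1}$ and the other with $\delta_k$. If all these tuples were edges, then $\delta_0=\gamma_2$ and $\delta_m=\gamma_1$ would lie in one component, and we would get $\alpha\in\rho$.
\end{proof}

\section{The pattern of a key relation}

In this section we prove Theorem~\ref{pattern}. We call a coordinate \emph{linear} if it is related by $\sim$ to some other coordinate.

\begin{lem}\label{absorb}
Suppose $i$ is linear, $\gamma,\gamma'\in\rho$ differ only in coordinate $i$, and $\kappa$ is a key tuple with $\kappa(i)=\gamma(i)$ and $\kappa[i\to\gamma'(i)]\in\rho$. Then $q(\kappa,\gamma)$, $q(\kappa,\gamma')$, $q(\gamma,\kappa)$, and $q(\gamma',\kappa)$ belong to $\rho$.
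\end{lem}

\begin{proof}
Let $u=\gamma(i)$, $u'=\gamma'(i)$, and $i\sim l$ with $l\ne i$. Choose $c$ with $\kappa[l\to c]\in\rho$. Fix the coordinates other than $i,l$ as in $q(\kappa,\gamma)$, and view $\rho$ as a bipartite graph. Vertices with a common neighbour have the same neighbours.

For $(u_1,\dots,u_6)\in\{u,u'\}^6$ and $s\le3$ define $\delta_1,\dots,\delta_6\in\rho$ as follows. For $k\notin S_s$ put $\delta_k=\gamma[i\to u_k]$. For $k\in S_s$ put $\delta_k=\kappa[l\to c]$ if $u_k=u$, and $\delta_k=\kappa[i\to u']$ otherwise. Then $t(\delta_1,\dots,\delta_6)$ is an edge of our graph. One end is $t(u_1,\dots,u_6)$, and the other does not depend on the $u_k$ with $k\notin S_s$. Every position is missing from some $S_s$. Hence all the vertices $t(u_1,\dots,u_6)$ have the same neighbours.

The tuple $q(\kappa[i\to u'],\gamma)\in\rho$ has $i$-th entry $q(u',u)$. Replacing this entry by $u$ and by $q(u,u')$, we get $q(\kappa,\gamma),q(\kappa,\gamma')\in\rho$. For the other two tuples, use the complements of the sets $S_s$.
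\end{proof}

The next proof uses the reflection of a square from \cite[Lemma 7.5]{Z}.

\begin{lem}\label{mutual}
Suppose $i,\gamma,\gamma',\kappa$ are as in Lemma~\ref{absorb}, $\kappa$ lies in a key box $X$, and $j$ is linear. Then no tuple of $X\setminus\rho$ differs from $\gamma$ only in coordinate $j$.
\end{lem}

\begin{proof}
Assume that $\alpha\in X\setminus\rho$ is such a tuple. Let $j\sim j'$ with $j'\neq j$, choose $c$ with $\alpha[j'\to c]\in\rho$, and put $\alpha'=\gamma[j'\to c]$. The tuples $\alpha$ and $\alpha'$ are opposite corners of a square whose other corners are in $\rho$. So $\alpha'\notin\rho$, and an endomorphism sends $\alpha$ into $\rho$ if and only if it sends $\alpha'$ into $\rho$.

Choose an endomorphism $\Psi$ with $\Psi(\alpha')=\alpha$. Then $\Psi(\alpha)\notin\rho$, so $\Psi(\kappa)$ is a key tuple because $X$ is a key box. Also, $\Psi(\gamma)$ differs from $\alpha$ only in coordinate $j'$.

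Apply Lemma~\ref{absorb} to $\gamma,\gamma',\kappa$ and to their images under $\Psi$. It shows that both endomorphisms
\[
x\mapsto q(x,\gamma),\qquad x\mapsto q(\Psi(\gamma),\Psi(x))
\]
send $\kappa$ into $\rho$. By tightness they send $\alpha$, and hence $\alpha'$, into $\rho$. Thus $q(\alpha,\gamma)\in\rho$ and $q(\Psi(\gamma),\alpha)\in\rho$, contrary to Lemma~\ref{path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pattern}]
It suffices to show that any two linear coordinates $i,j$ are related. Otherwise, for a key tuple $\beta$ there are $b,c$ such that $\beta[i\to b]$, $\gamma=\beta[j\to c]$, and $\gamma'=\gamma[i\to b]$ are in $\rho$. This contradicts Lemma~\ref{mutual} with $\kappa=\beta$ and $X=\{\beta\}$.
\end{proof}

Let $X=X_1\times\dots\times X_n$. Two elements of $X_i$ are \emph{interchangeable in $X$} if replacing one by the other in coordinate $i$ of a tuple of $X$ never affects membership in $\rho$.

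\begin{cor}\label{inter}
Suppose $n\ge2$, the pattern is full, $X$ is a key box, and $\gamma,\gamma'\in X\cap\rho$ differ only in coordinate $i$. Then $\gamma(i)$ and $\gamma'(i)$ are interchangeable in $X$.
\end{cor}

\begin{proof}
Otherwise, possibly after swapping $\gamma$ and $\gamma'$, some $\kappa\in X$ satisfies the hypothesis of Lemma~\ref{absorb}. By Lemma~\ref{mutual}, all tuples of $X$ adjacent to $\gamma$ are in $\rho$. As the pattern is full, induction on the distance from $\gamma$ gives $X\subseteq\rho$, a contradiction.
\end{proof}

\section{Key relations with full pattern}

Throughout this section $n\ge3$ and the pattern is full. For $x=(x_1,\dots,x_n)$ we write $\Sigma x=x_1+\dots+x_n$ and $\chi(x)=(\chi_1(x_1),\dots,\chi_n(x_n))$. A \emph{chart} on a subset $D$ of an abelian group is a tuple $\chi$ of maps $\chi_i\colon D\to A$ such that $\chi(x)\in\rho$ whenever $\Sigma x=0$. Its \emph{image} is the box $\chi(D^n)$. We first construct finite charts, then prove a cancellation law, and finally glue the charts together.

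\subsection{Finite charts}

\begin{lem}\label{charts}
For every key tuple $\beta$ and every $L\ge1$ there is a chart $\chi$ on $\{-L,\dots,L\}$ such that $\chi(1,0,\dots,0)=\beta$ and the image of $\chi$ is a key box.
\end{lem}

\begin{proof}
Call maps $\chi_1,\dots,\chi_n\colon\{0,\dots,N\}\to A$ an \emph{$N$-simplex} if $\chi(x)\in\rho$ whenever $\Sigma x=N$, and the image is not contained in $\rho$. Lemma~\ref{basic}(1) gives a 1-simplex with $\chi(0,\dots,0)=\beta$. From an $N$-simplex $\chi$ we will build a $2N$-simplex $\chi'$ whose image is a key box and for which $\chi'(x)\notin\rho$ whenever $\Sigma x=2N+1$.

This suffices. Iterate until $2N\ge nL$, and choose $c\in\{L,\dots,2N-L\}^n$ with $\Sigma c=2N$. Then $x\mapsto\chi'(c+x)$ is a chart on $\{-L,\dots,L\}$, and it remains to send its value at $(1,0,\dots,0)$ to $\beta$.

Let $E=\{1,\dots,6\}\times\{1,\dots,N\}$. For $U\subseteq E$ let $n_k(U)$ be the number of elements of $U$ with first component $k$. Put
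\[
\xi_i(U)=\psi_i\bigl(t(\chi_i(n_1(U)),\dots,\chi_i(n_6(U)))\bigr),
\]
where the endomorphism $(\psi_1,\dots,\psi_n)$ is chosen so that the image $Z$ of $\xi$ is a key box. Lemma~\ref{keybox} applies because $t$ is idempotent and the image of $\chi$ is not contained in $\rho$. If $U_1,\dots,U_n$ partition $E$, with empty parts allowed, then $\xi(U_1,\dots,U_n)\in\rho$. Write $U\approx_iV$ if $\xi_i(U)$ and $\xi_i(V)$ are interchangeable in $Z$.

Let $P,Q,U,V\subseteq E$ be pairwise disjoint, and let $i\ne j$. Put the rest of $E$ in a third coordinate. Then we get two tuples of $\rho$, one with $(U\cup P,V\cup Q)$ and one with $(U\cup Q,V\cup P)$ in coordinates $i,j$. By Corollary~\ref{inter}, the tuple with $(U\cup Q,V\cup Q)$ is in $\rho$ if and only if $U\cup P\approx_iU\cup Q$, and also if and only if $V\cup P\approx_jV\cup Q$. Taking $V=\varnothing$, we see that the statement $U\cup P\approx_iU\cup Q$ depends neither on $U$ nor on $i$. So all the $\approx_i$ are the same equivalence relation $\approx$, and for arbitrary sets
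\begin{equation}\label{cancel}
U\approx V\ \Longleftrightarrow\ U\setminus V\approx V\setminus U.
\end{equation}
Call $U$ \emph{null} if $U\approx\varnothing$. Some singleton is not null, since otherwise every set is null by \eqref{cancel}, and $Z\subseteq\rho$.

For $P\subseteq\{1,\dots,6\}$, the sets $P\times\{l\}$ are all equivalent, and we identify $P$ with $P\times\{1\}$. The identities for $t$ give $S_1\approx S_2\approx S_3$. By \eqref{cancel},
\[
\{1,5\}\approx\{2,4\},\qquad\{1,6\}\approx\{3,4\},\qquad\{2,6\}\approx\{3,5\}.
\]
If these six sets are all null, then \eqref{cancel} gives $\{1\}\approx\{2\}\approx\{3\}$ and $\{4\}\approx\{5\}\approx\{6\}$. So in every case there are disjoint $P,Q\subseteq\{1,\dots,6\}$ that are equivalent and not null.

List the sets $P\times\{l\}$ and $Q\times\{l\}$ as $P_1,\dots,P_{2N}$. Let $W_1$ be the rest of $E$, and let $W_i=\varnothing$ for $i>1$. Put
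\[
\chi_i'(j)=\xi_i(W_i\cup P_1\cup\dots\cup P_j).
\]
By \eqref{cancel}, using any other $j$ of the sets $P_k$ here gives an interchangeable element. Hence $\chi'(x)\in\rho$ for $\Sigma x=2N$. If $\chi'(x)\in\rho$ with $\Sigma x=2N+1$, choose $i$ with $x_i\ge1$. Then $\chi_i'(x_i)$ and $\chi_i'(x_i-1)$ are interchangeable by Corollary~\ref{inter}, so $P_{x_i}$ is null, which is false. Finally, the image of $\chi'$ is a subbox of $Z$, and so it is a key box.
\end{proof}

\subsection{Cancellation}

Our aim is an analogue of Corollary~\ref{inter} for whole components of $\Key(\rho)$. The first step shows that a Taylor identity can be ``translated to zero''.

\begin{lem}\label{zero}
Suppose $\chi$ is a chart on $\{-1,0,1\}$, and $\sigma,\sigma'\in\{0,1\}^6$ are the indicator vectors of two of the sets $S_s$. Put $\varepsilon=\sigma-\sigma'$ and $c=t(\chi_1(\varepsilon_1),\dots,\chi_1(\varepsilon_6))$. Then $\chi(0,\dots,0)[1\to c]\in\rho$.
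\end{lem}

\begin{proof}
The coordinates after the third stay equal to $\chi_i(0)$, and we omit them. Put $o_i=\chi_i(0)$ and
\begin{align*}
m_i&=q\bigl(q(o_i,\chi_i(-1)),\,q(\chi_i(1),o_i)\bigr),\\
\overline m_i&=q\bigl(q(o_i,\chi_i(1)),\,q(\chi_i(-1),o_i)\bigr).
\end{align*}
Index the first argument of $q$ by 1 and the second by 0. In a star composition, let $k$ be the outermost index, $j$ the next one, and $l$ the next. Then $q*q$ gives $m_i$ on the elements $\chi_i(j-k)$, and $\overline m_i$ on the elements $\chi_i(k-j)$.

Apply $q*q$ to the tuples $\chi(k-j,j-k,0)$ and to the tuples $\chi(0,j-k,k-j)$. Apply $q*q*q$ to the tuples $\chi(k-j,l-k,j-l)$; here each coordinate ignores one index, which disappears by idempotence. We obtain
\[
(\overline m_1,m_2,o_3),\ (o_1,m_2,\overline m_3),\ (\overline m_1,m_2,\overline m_3)\in\rho .
\]
Since $1\sim3$, we get $(o_1,m_2,o_3)\in\rho$.

Now apply $t*t$ to the tuples $\chi(\sigma_j-\sigma'_j,\ \sigma'_j-\sigma_k,\ \sigma_k-\sigma_j)$, where $k,j\le6$. By the definition of $q$, the result is $(c,m_2,\overline m_3)\in\rho$. Together with $(o_1,m_2,\overline m_3)$ and $(o_1,m_2,o_3)$ this gives $(c,m_2,o_3)\in\rho$. Together with $(o_1,m_2,o_3)$ and $(o_1,o_2,o_3)$ this in turn gives $(c,o_2,o_3)\in\rho$.
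\end{proof}

Call $\gamma,\gamma'\in\rho$ \emph{linked} if they agree outside coordinates $1,2$ and at least one of $\gamma[1\to\gamma'(1)]$ and $\gamma[2\to\gamma'(2)]$ is in $\Key(\rho)$. This relation is symmetric and is preserved by endomorphisms.

\begin{lem}\label{linked}
Suppose $\gamma,\gamma'$ are linked and $\gamma'[3\to v]\in\rho$. Then $\gamma[3\to v]\in\rho$.
\end{lem}

\begin{proof}
Since the pattern is full, we have the following fact.
\begin{itemize}
\item[($*$)] If $\delta,\delta'\in\rho$ differ only in one coordinate other than the third, then $\delta[3\to w]\in\rho\Leftrightarrow\delta'[3\to w]\in\rho$ for every $w$.
\end{itemize}
Put $u=\gamma(3)$ and $\lambda_k(x)=t(u^{k-1},x,u^{6-k})$.

\emph{Step 1: $\gamma[3\to\lambda_k(v)]\in\rho$ for every $k$.} By symmetry we may assume that $\kappa=\gamma[1\to\gamma'(1)]\in\Key(\rho)$. If $\kappa\in\rho$, then $\gamma[3\to v]\in\rho$ by ($*$), and we apply $t$. Otherwise, take a chart on $\{-1,0,1\}$ with $\chi(1,0,\dots,0)=\kappa$. The tuples $\chi(0,\dots,0)$ and $\gamma$ agree outside coordinate 1. The tuples $\chi(1,-1,0,\dots,0)$ and $\gamma'$ agree outside coordinate 2. By ($*$) we may assume that $\gamma=\chi(0,\dots,0)$ and $\gamma'=\chi(1,-1,0,\dots,0)$.

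Choose $\varepsilon$ in Lemma~\ref{zero} with $\varepsilon_k=1$, and let $\delta\in\rho$ be the value of $t$ on the six tuples $\chi(\varepsilon_j,-\varepsilon_j,0,\dots,0)$. The $k$-th of them is $\gamma'$. Replacing it by $\gamma'[3\to v]$ shows that $\delta[3\to\lambda_k(v)]\in\rho$. By Lemma~\ref{zero}, $\gamma[1\to\delta(1)]\in\rho$. Two applications of ($*$) take us from $\delta$ to $\gamma$.

\emph{Step 2.} Assume that $\gamma[3\to v]\notin\rho$. After applying an endomorphism, we may assume that it is a key tuple. Then there is $\alpha=\gamma[1\to c]$ with $\alpha[3\to v]\in\rho$, and $\alpha\notin\rho$ by ($*$). After applying another endomorphism, we may assume that $\alpha$ is a key tuple. Choose $\gamma_2\in\rho$ that differs from $\alpha$ only in coordinate 2. Let $g=t*t$. By Lemma~\ref{path}, for some position $h$,
\[
\alpha^*=g(\gamma^{h-1},\alpha,\gamma_2^{36-h})\notin\rho .
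\]
Put $w=g(u^{h-1},v,u^{36-h})$. Then $\alpha^*[3\to w]\in\rho$, and $w=\lambda_k(\lambda_j(v))$ for some $k,j$.

The tuple $\delta=g(\gamma^h,\gamma_2^{36-h})\in\rho$ is linked with $\gamma$, because
\[
\delta[2\to\gamma(2)]=g(\gamma^h,\alpha^{36-h})\in\Key(\rho).
\]
Apply Step 1 to $\gamma,\gamma'$, and then to $\delta,\gamma$. We get $\delta[3\to w]\in\rho$. But $\delta$ and $\alpha^*$ differ only in coordinate 1, so $1\sim3$ gives $\alpha^*\in\rho$. This is a contradiction.
\end{proof}

\begin{lem}\label{component}
Suppose $\gamma,\gamma',\delta\in\rho$ lie in one connected component of $\Key(\rho)$, the tuples $\gamma,\gamma'$ differ only in coordinate $i$, and $\delta(i)=\gamma'(i)$. Then $\delta[i\to\gamma(i)]\in\rho$.
\end{lem}

\begin{proof}
Assume that $\kappa=\delta[i\to\gamma(i)]\notin\rho$. Endomorphisms map components of $\Key(\rho)$ into components, so we may assume that $\kappa$ is a key tuple. It lies in the same component as $\delta$. Let
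\[
Y=\{\eta\in\rho\mid q(\kappa,\eta)\in\rho\text{ and }q(\eta,\kappa)\in\rho\}.
\]
By Lemma~\ref{absorb}, $\gamma\in Y$.

Suppose $\eta,\eta'\in\rho$ are each equal or adjacent to the same tuple of $\Key(\rho)$, and $\eta'\in Y$. After renumbering the coordinates, $\eta$ and $\eta'$ are linked. Choose $\kappa'=\kappa[3\to c]\in\rho$. By Lemma~\ref{basic}(3), $q(\kappa',\eta)$ and $q(\kappa',\eta')$ are linked. Lemma~\ref{linked} with $v=q(\kappa(3),\eta(3))$ gives $q(\kappa,\eta)\in\rho$. In the same way $q(\eta,\kappa)\in\rho$, so $\eta\in Y$.

By Lemma~\ref{basic}(1), for two adjacent tuples of $\Key(\rho)$ there is a tuple of $\rho$ that is equal or adjacent to both. Following paths, we conclude that $Y$ contains every tuple of $\rho$ in our component. In particular, it contains all tuples of $\rho$ adjacent to $\kappa$. This contradicts Lemma~\ref{path}.
\end{proof}

\subsection{The prime field}

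Let $R$ be the intersection of $\rho$ with a component of $\Key(\rho)$. Write $u\equiv_iu'$ if there are tuples of $R$ that have $u$ and $u'$ in coordinate $i$ and agree elsewhere. By Lemma~\ref{component}, this is an equivalence relation on the $i$-th projection of $R$, and $R$ is closed under replacing entries by equivalent ones. Consequently, if two tuples of $R$ have equivalent entries in all coordinates but one, then they have equivalent entries in that one too.

Call a chart \emph{connected} if all the tuples $\chi(x)$ with $\Sigma x=0$ lie in one component of $\Key(\rho)$. The composition of a connected chart with an endomorphism is again a connected chart.

\begin{lem}\label{glue}
\begin{enumerate}
\item Suppose $\chi,\chi'$ are charts on $\{-L,\dots,L\}$ with images in $\Key(\rho)$, and $\chi(1,0,\dots,0)=\chi'(1,0,\dots,0)$. Then $\chi_i(j)\equiv_i\chi_i'(j)$ for all $i,j$.
\item Suppose $\chi$ is a connected chart on an abelian group $G$. Then there is a subgroup $H(\chi)\le G$ such that $\chi(x)\in\rho\Leftrightarrow\Sigma x\in H(\chi)$.
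\end{enumerate}
\end{lem}

\begin{proof}
(1) Both images lie in one component. If $\Sigma x=0$ and the claim holds for all entries of $x$ but one, then it holds for that one. The zero vector gives the claim for $j=0$. Vectors with nonzero entries $1,-1$ then give it for $j=\pm1$; here we use $n\ge3$. Vectors with nonzero entries $\pm(j,1,-j-1)$ give the rest by induction.

(2) If $\Sigma x=h$, then for each $i$ we have $\chi(x)\in\rho\Leftrightarrow\chi_i(x_i)\equiv_i\chi_i(x_i-h)$. Since $n\ge3$, any two entries of $x$ can be prescribed. So the condition $\chi_i(c)\equiv_i\chi_i(c-h)$ depends only on $h$. The elements $h$ that satisfy it form a subgroup.
\end{proof}

\begin{thm}\label{field}
There are a prime field $F$ and a chart $\chi$ on $F$ such that $\chi(x)\in\rho\Leftrightarrow\Sigma x=0$ and the image of $\chi$ is tight.
\end{thm}

\begin{proof}
\emph{Case 1: some connected chart $\chi$ on $G=\Z$ or $G=\Q$ has $0\ne H(\chi)\ne G$.} Choose $g\in G$ whose order modulo $H(\chi)$ is a prime $p$. The maps $j\mapsto\chi_i(jg)$, $0\le j<p$, form a connected chart on $\Z_p$ whose subgroup is $0$. After composing with any endomorphism, the subgroup is $0$ or $\Z_p$. Hence the image is tight.

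\emph{Case 2: there is no such chart.} We first show that every chart given by Lemma~\ref{charts} satisfies $\chi(j,0,\dots,0)\notin\rho$ for $j\ne0$. Include it in a sequence of such charts, one for each $L$, with the same $\beta$. By Lemma~\ref{glue}(1) they agree up to the relations $\equiv_i$. Choosing a representative for each $i$ and $j$, we get a connected chart on $\Z$. Its subgroup is not $\Z$, because $\beta\notin\rho$. So the subgroup is $0$, which proves the claim.

Let $D_l=\frac1{l!}\Z\cap[-l,l]$ for $l\ge1$. We define charts $\chi^l$ on $D_l$ whose images are key boxes, with $\chi^l(c,0,\dots,0)\notin\rho$ for $c\ne0$. For $\chi^1$ we use Lemma~\ref{charts}. Given $\chi^l$, rescale a chart from Lemma~\ref{charts} to $D_{l+1}$. Its value at $(1/l!,0,\dots,0)$ is not in $\rho$. Send this value to the key tuple $\chi^l(1/l!,0,\dots,0)$ by an endomorphism, and call the resulting chart $\chi^{l+1}$. By tightness it has the required properties.

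All these images lie in one component of $\Key(\rho)$. By Lemma~\ref{glue}(1), $\chi^{l+1}$ and $\chi^l$ agree on $D_l$ up to the relations $\equiv_i$. Choosing representatives, we get a connected chart $\chi$ on $\Q$ with $H(\chi)\ne\Q$. By the assumption of Case 2, $H(\chi)=0$. For the same reason, composing with any endomorphism gives the subgroup $0$ or $\Q$. Hence the image is tight.
\end{proof}

\section{Proof of the main results}

In this section we fix a key tuple $\beta=(a_1,\dots,a_n)$ and prove Theorem~\ref{main}.

\subsection{Trivial pattern}

For a set $I$ of coordinates, an \emph{$I$-cube} is a family of tuples $\alpha_J$, $J\subseteq I$, such that $\alpha_J(l)$ depends only on $l$ and on whether $l\in J$, and $\alpha_J\in\rho\Leftrightarrow J\ne\varnothing$. By applying an endomorphism we can always arrange that $\alpha_\varnothing=\beta$. For $I=\{1,\dots,n\}$ this is exactly the box required in Theorem~\ref{main} for $r=1$. The combination of two faces in the following proof is taken from \cite[Lemma 8.1]{Z}.

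\begin{lem}\label{trivial}
Suppose the pattern is trivial. Then an $I$-cube exists for every $I$.
\end{lem}

\begin{proof}
We use induction on $|I|$. For $|I|\le2$ we apply Lemma~\ref{basic}. Assume that $1,2,3\in I$ and that there is no $I$-cube. For each $j\in I$ take an $(I\setminus\{j\})$-cube $(\alpha^j_J)$ with $\alpha^j_\varnothing=\beta$. For all $J\subseteq I$ write $\alpha^j_J=\alpha^j_{J\setminus\{j\}}$. Let $C\subseteq\rho$ consist of all tuples of these cubes except $\beta$. The set $C$ is connected: each cube without $\beta$ is connected, and any two cubes contain neighbours of $\beta$ in a common direction.

For $S\subseteq\{1,\dots,6\}$ consider $t(\delta_1,\dots,\delta_6)$, where $\delta_k=\beta$ for $k\in S$ and $\delta_k\in C$ otherwise. We claim that its membership in $\rho$ depends only on $S$. If not, then by connectedness the value moves from outside $\rho$ into $\rho$ when some $\delta_k\in C$ is changed, within $C$, in a single coordinate $j\in I$. Define $\alpha_J$ by substituting $\alpha_J^j$ at the positions in $S$ and making this change exactly when $j\in J$. This is an $I$-cube, a contradiction.

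Call $S$ \emph{large} if the value is outside $\rho$. The set $\{1,\dots,6\}$ is large, and $\varnothing$ is not. Suppose a disjoint union $S\cup S'$ is large but neither part is. Define $\alpha_J$ as the value of $t$ with $\alpha^2_J$ on $S$, with $\alpha_J^1$ on $S'$, and with a fixed tuple of $C$ elsewhere. Then $\alpha_\varnothing\notin\rho$. The tuples $\alpha_{\{1\}}$ and $\alpha_{\{2\}}$ are in $\rho$ because $S'$ and $S$ are not large. For all other $J$, every argument is in $\rho$. Again we have an $I$-cube. Therefore some singleton $\{k\}$ is large.

Choose $s,s'$ with $k\in S_s\setminus S_{s'}$. Take $\delta_l=\alpha^3_{J_l}$, where $J_l\subseteq\{1,2\}$ contains 1 if and only if $l\notin S_s$, and contains 2 if and only if $l\ne k$. Exactly one argument, $\delta_k$, equals $\beta$, so $t(\delta_1,\dots,\delta_6)\notin\rho$. Replacing $S_s$ by $S_{s'}$ does not change the value of $t$, but now all the arguments are in $\rho$. This is a contradiction.
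\end{proof}

\subsection{Arbitrary pattern}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{trivial} we may assume that $r\ge2$. Call a box \emph{linear over $F$} if it is tight, its last $n-r$ sides are singletons, and $\rho$ is defined on it by $\phi_1(x_1)+\dots+\phi_r(x_r)=0$ for some bijections $\phi_i$ from its sides onto $F$.

\emph{Step 1: a linear box exists.} If $r=2$, choose $\beta[1\to b_1],\beta[2\to b_2]\in\rho$. Since $1\sim2$, the square spanned by these tuples is a linear box over $\Z_2$.

If $r\ge3$, put $\sigma(x_1,\dots,x_r)=\rho(x_1,\dots,x_r,a_{r+1},\dots,a_n)$. An endomorphism of $\rho$ that fixes $a_{r+1},\dots,a_n$ in their coordinates restricts to an endomorphism of $\sigma$. So $\sigma$ is an essential key relation with full pattern, and it is preserved by $t$. Take the chart from Theorem~\ref{field} for $\sigma$. Its maps are injective. Append $a_{r+1},\dots,a_n$ to its image, and call the resulting box $X$.

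To see that $X$ is tight for $\rho$, suppose $\Psi(\alpha)\notin\rho$ for some $\alpha\in X$ and some endomorphism $\Psi$. Choose an endomorphism $\Phi$ with $\Phi(\Psi(\alpha))=\beta$. Then $\Phi\circ\Psi$ restricts to an endomorphism of $\sigma$. Hence it sends no tuple of $X\setminus\rho$ into $\rho$, and neither does $\Psi$.

\emph{Step 2: key tuples.} If $X$ is linear over $F$ and $\Psi(X)\not\subseteq\rho$, then $\Psi$ preserves membership in $\rho$ on $X$. So $\Psi$ is injective on $X$, and $\Psi(X)$ is linear over $F$. In particular, one field $F$ serves all key tuples. We may assume that $0,1\in D$. Apply Lemma~\ref{keybox} to the finite subbox given by $D$, and then send one of its key tuples to $\beta$. We obtain a linear box $X$ that contains $\beta$ and satisfies (2). By Lemma~\ref{basic}(3), the same is true of $\Psi(X)$ for every endomorphism $\Psi$ fixing $\beta$.

\emph{Step 3: the remaining coordinates.} For $s=r,\dots,n$ we find an endomorphism $\Psi$ fixing $\beta$ and a box $Y$ with $Y\setminus\Psi(X)\subseteq\rho$. Here $Y$ is obtained from $\Psi(X)$ by adding one new element $b_l$ to the $l$-th side for each $r<l\le s$. For $s=r$ take $Y=X$. For $s=n$ the box $Y$ proves the theorem.

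Suppose $\Psi$ and $Y$ are given for some $s<n$. For $i=1,2$ we have $i\not\sim s+1$. By Lemma~\ref{basic}(2) there are $c_i,d_i$ such that
\[
\gamma_i=\beta[i\to c_i],\qquad\beta[s+1\to d_i],\qquad\gamma_i'=\gamma_i[s+1\to d_i]
\]
are in $\rho$. Lemma~\ref{absorb}, applied to the last two tuples and $\kappa=\beta$, gives $q(\beta,\gamma_i'),q(\gamma_i',\beta)\in\rho$. By Lemma~\ref{path}, $q(\beta,\gamma_2)\notin\rho$ or $q(\gamma_1,\beta)\notin\rho$. In the first case put $\Theta(x)=q(x,\gamma_2)$ and $\Theta'(x)=q(x,\gamma_2')$. Otherwise put $\Theta(x)=q(\gamma_1,x)$ and $\Theta'(x)=q(\gamma_1',x)$.

The endomorphisms $\Theta$ and $\Theta'$ differ only in coordinate $s+1$, so $\Theta(Y)\cup\Theta'(Y)$ is a box. We have $\Theta(\beta)\notin\rho$ and $\Theta'(\beta)\in\rho$. By tightness $\Theta'(\Psi(X))\subseteq\rho$, and hence $\Theta'(Y)\subseteq\rho$. Choose an endomorphism $\Phi$ with $\Phi(\Theta(\beta))=\beta$. Then $\Phi\circ\Theta\circ\Psi$ and $\Phi(\Theta(Y)\cup\Theta'(Y))$ are as required for $s+1$. The added elements $b_l$ differ from $a_l$ because $\beta[l\to b_l]\in\rho$.
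\end{proof}

\begin{proof}[Proof of Corollary~\ref{converse}]
One direction is given by the two theorems. An idempotent variety without a Taylor term contains an algebra on $\{0,1\}$ whose operations are projections \cite[Corollary 5.3]{T}. This algebra preserves the relation $(x_1=x_2)\vee(x_3=x_4)$. It is an essential key relation by \cite[Theorem 2.6]{Z}, and its pattern is $\{\{1,2\},\{3,4\}\}$.
\end{proof}

\section{Key blocks of a core}

In this section we prove Theorem~\ref{cores}. We encode multiplication in a field by four subspaces, a classical device \cite{GP}. We then attach these subspaces to a linear equation by means of a P\l onka sum \cite{P}.

Let $K=\Z_p(\omega)$ be the field with $p^d$ elements. Put $W=\Z_{p^2}^d$, and fix an additive surjection $w\mapsto\overline w$ from $W$ onto $K$. Let $G=W\oplus K$. The map $\pi(w,y)=(\overline w,y)$ from $G$ onto $K^2$ has kernel $pG$. The element $pg$ and the first coordinate of $\pi(g)$ determine each other, so $|pG|=p^d$. Fix a nonzero $e\in pG$.

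Let $H_1,H_2,H_3$ be the preimages under $\pi$ of the lines $y=0$, $y=x$, and $y=\omega x$. For $S\subseteq\{1,2,3\}$ put $H_S=\sum_{j\in S}H_j$. Thus $H_\varnothing=0$, and $H_S=G$ if $|S|\ge2$. Let $\Lambda$ be the set of additive maps $\lambda\colon G\to G$ with $\lambda(H_j)\subseteq H_j$ for $j=1,2,3$.

\begin{lem}\label{scalar}
For every $\lambda\in\Lambda$ there is $c\in K$ with $\pi(\lambda g)=c\,\pi(g)$ for all $g$, and every $c\in K$ occurs. Hence any nonzero element of $pG$ is sent to any other by some $\lambda\in\Lambda$, and $\lambda e=e$ implies $c=1$.
\end{lem}

\begin{proof}
The map $\lambda$ preserves $pG$, so it induces an additive map on $K^2$. It also preserves $\{g\mid pg=0\}$, which is the preimage of the line $x=0$. Since it preserves $H_1$, the induced map is $(x,y)\mapsto(\mu x,\nu y)$. Preservation of $H_2$ gives $\mu=\nu$. Preservation of $H_3$ shows that $\mu$ commutes with $\omega$, so $\mu$ is $K$-linear. Conversely, multiplication by $c$ lifts to the free $\Z_{p^2}$-module $W$. The last assertion follows from the description of $pg$ above.
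\end{proof}

Let $A$ be the disjoint union of the eight groups $G/H_S$. We write $[g]_S$ for the class of $g$ in $G/H_S$, call $S$ its \emph{type}, and identify $[g]_\varnothing$ with $g$. Put
\begin{align*}
B_S&=G/H_{S\setminus\{1\}}\times\dots\times G/H_{S\setminus\{n\}}\subseteq A^n,\\
\rho&=\bigl\{([g_1]_{S\setminus\{1\}},\dots,[g_n]_{S\setminus\{n\}})\bigm|S\subseteq\{1,2,3\},\ g_1+\dots+g_n\in H_S\bigr\}.
\end{align*}
Any two entries of a tuple in $B_S$ determine $S$. Hence adjacent tuples of $U=\bigcup_SB_S$ lie in the same $B_S$. It follows that a square with three tuples in $\rho$ lies in one $B_S$, so the pattern of $\rho$ is full. For $m=p^2+1$, the function
\[
f([g_1]_{T_1},\dots,[g_m]_{T_m})=[g_1+\dots+g_m]_{T_1\cup\dots\cup T_m}
\]
is idempotent and symmetric, and it preserves $\rho$. So $\rho$ is preserved by a WNU.

A tuple whose entries have types $T_1,\dots,T_n$ lies outside $U$ exactly when one of the following holds:
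\begin{itemize}
\item[(a)] $i\in T_i$ for some $i$;
\item[(b)] $j\in T_i\setminus T_{i'}$ for some $j$ and some $i,i'\ne j$.
\end{itemize}
Each condition involves at most two entries, and $n\ge3$. Therefore $U$ consists exactly of the tuples $\alpha$ such that for every $i$ some $\alpha[i\to c]$ is in $\rho$. So every endomorphism preserves $U$ and maps each $B_S$ into a single $B_{S'}$.

\begin{lem}\label{iskey}
The tuple $\beta=(e,0,\dots,0)\in B_\varnothing$ is a key tuple for $\rho$.
\end{lem}

\begin{proof}
If $c_1+\dots+c_n=0$ in $G$, then the translations $[g]_T\mapsto[g+c_i]_T$ form an endomorphism. So it suffices to send each $\alpha\notin\rho$ to a tuple of $B_\varnothing$ with sum $e$.

Suppose $\alpha\notin U$. In case (a), let $\psi_i$ send the elements whose type contains $i$ to $e$. In case (b), let $\psi_i$ and $\psi_{i'}$ send the elements whose type contains $j$ to $e$ and $-e$, respectively. In both cases let all other values of all the maps be $0$. This gives the required endomorphism.

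Suppose $\alpha\in B_S$ has representatives with sum $g\notin H_S$. If $S=\varnothing$ and $g\in pG$, take $\lambda\in\Lambda$ with $\lambda g=e$. Otherwise $g\notin H_S+pG$, and we take an additive map $\lambda\colon G\to pG$ with $\lambda(H_S)=0$ and $\lambda g=e$. In both cases $\lambda(H_T)\subseteq H_{T\setminus S}$ for all $T$. So the map $[x]_T\mapsto[\lambda x]_{T\setminus S}$, used in every coordinate, is the required endomorphism.
\end{proof}

Since $\beta\in U$, the relation $\rho$ has no dummy variables, and $\Key(\rho)\subseteq U$.

\begin{lem}\label{affine}
Suppose $\Psi$ is an endomorphism with $\Psi(\beta)\in B_\varnothing$. Then on $G$ we have $\psi_i(g)=\lambda g+c_i$, where $\lambda\in\Lambda$ and $c_1+\dots+c_n=0$.
\end{lem}

\begin{proof}
The endomorphism maps $B_\varnothing=G^n$ into itself and preserves the equation $g_1+\dots+g_n=0$. Since $n\ge3$, it has the stated form with $\lambda$ additive. For $j\le3$, two elements $g,g'\in G$ occur in coordinate $j$ of two otherwise equal tuples of $\rho$ if and only if $g-g'\in H_j$. Indeed, such tuples lie in $B_\varnothing$ or in $B_{\{j\}}$. This property is preserved by $\psi_j$, so $\lambda(H_j)\subseteq H_j$.
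\end{proof}

\begin{proof}[Proof of Theorem~\ref{cores}]
The key tuples are the images of $\beta$ under endomorphisms that lie outside $\rho$. Each $\lambda\in\Lambda$ gives an endomorphism $[x]_T\mapsto[\lambda x]_T$. So by Lemmas~\ref{scalar} and~\ref{affine}, together with the translations, the key tuples in $B_\varnothing$ are exactly the tuples with sum in $pG\setminus\{0\}$. Hence the key block containing $\beta$ is $(pG)^n$, and its sides have $p^d$ elements.

It remains to show that $\rho$ is a core. By \cite[Lemma 7.1]{Z} there is a restricting endomorphism $\Psi$ with $\Psi(\beta)=\beta$. In Lemma~\ref{affine} we then have $c_i=0$ and $\lambda e=e$. By Lemma~\ref{scalar}, $\lambda$ is the identity modulo $pG$, so it is bijective. Since $\Psi\circ\Psi=\Psi$, the map $\Psi$ is the identity on $B_\varnothing$.

The $j$-th side of $B_{\{j\}}$ is $G$, so $\Psi$ maps $B_{\{j\}}$ into $B_\varnothing$ or $B_{\{j\}}$. The first is impossible: two tuples of $\rho\cap B_{\{j\}}$ differ only by having $0$ and $e$ in coordinate $j$, and $\rho\cap B_\varnothing$ has no adjacent tuples. Thus $\Psi$ preserves the equation on $B_{\{j\}}$ and fixes its $j$-th side. It is therefore injective on the other sides, and so it is the identity on $B_{\{j\}}$.

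Finally, let $|S|\ge2$. For $j\in S$, the $j$-th side of $B_S$ is also the $j$-th side of $B_{S\setminus\{j\}}$. Using two such $j$ and induction on $|S|$, we see that $\Psi$ maps $B_S$ into itself. Each side of $B_S$ is a singleton or a side that has already been treated. Hence $\Psi$ is the identity on $U$, and $\rho=\Psi(\rho)$ is a core.
\end{proof}

For $p=d=2$ this gives counterexamples to the conjecture on a set of 80 elements.

\end{document}
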